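\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\title{Heteroclinic attractors of arbitrary topology in the generalized Lotka-Volterra system.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orth}{\overline{\mathbb{R}^n_+}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine which triangulable manifolds occur as heteroclinic attractors of the competitive Lotka-Volterra system. A compact connected triangulable manifold of positive dimension occurs if and only if it is not the interval, the $2$-disc, the $2$-sphere or the projective plane. Each of the others occurs for an open set of parameter values, as an asymptotically stable union of saddles and heteroclinic orbits that attracts almost every initial condition. Every connected finite homotopy type occurs as well. If, on the other hand, all the saddles lie on the coordinate axes, then the attractor is homotopy equivalent to a circle, whatever its dimension.
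\end{abstract}

\section{Background}

According to the principle of winnerless competition, a neural network can encode information in the order in which it visits its metastable states \cite{RV,ARV}. The states are modeled by saddles and the transitions by heteroclinic orbits. The standard model is the competitive Lotka-Volterra system, in which an attracting heteroclinic cycle was found by May and Leonard \cite{ML}. There is a well developed stability theory for such cycles (see \cite{Hof,KM}).

If a state has more than one possible successor, then its unstable manifold typically has dimension two or more, and an attractor that contains the saddle must contain all of this manifold. M.~Rabinovich proposed to study the networks in which every orbit that leaves a saddle arrives at another one. Afraimovich, Moses and Young \cite{AMY}, who call this the Rabinovich problem, treated a cyclic chain of saddles, each connected to the next two. They obtained an asymptotically stable cylinder or M\"obius strip. Podvigina, Castro and Labouriau \cite{PCL} classified the graphs of such networks when the saddles lie on the axes and have at most two unstable directions, and gave sufficient conditions for stability. They also pointed out how few networks have been proved to be asymptotically stable.

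Much of the other work on networks concerns the realization of a prescribed graph (see \cite{AP,F15,ACL,CL,GS}). In particular, Ashwin, Castro and Lohse \cite{ACL} close up a network by adding nodes and connections. Far less is known about the space that the orbits fill. Tori arise from products of cycles (cf.\ \cite{AF}), but we know of no general construction or classification. Smale's theorem \cite{Smale} on the universality of competitive systems does not apply, since it uses arbitrary nonlinear growth rates.

In this paper we solve the topological part of the Rabinovich problem for triangulable manifolds of every dimension. Exactly four of them are excluded. All the others are heteroclinic attractors of competitive Lotka-Volterra systems, and the realization is robust and attracts almost every orbit. The examples include all spheres of dimension at least three, all closed $3$-manifolds and all closed surfaces of higher genus. We also explain why the cylinder and the M\"obius strip appeared in \cite{AMY}. They are the only surfaces that can be built from saddles on the axes. Richer topology requires states in which several modes are active at once.

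\section{Notation and Results}

We consider the system
\begin{equation}\label{LV}
\dot x_i=x_i\lambda_i(x),\qquad \lambda_i(x)=\sigma_i-\sum_{j=1}^n\rho_{ij}x_j,\qquad i=1,\dots,n,
\end{equation}
on the closed orthant $\orth$. All parameters are positive and $\rho_{ii}=1$. We write $\phi^t$ for the flow, $|x|=\sum x_i$, and $\supp x=\{i:x_i>0\}$. The support is constant along orbits. The equilibrium on the $k$-th axis with $x_k=\sigma_k$ is denoted by $O_k$.

If $E$ is an equilibrium with support $S$, then its eigenvalues are those of the block $(-E_i\rho_{ij})_{i,j\in S}$ together with the numbers $\lambda_j(E)$, $j\notin S$. By $W^u(E)$ we mean the set of points of $\orth$ that tend to $E$ as $t\to-\infty$.

\begin{defn}
A compact set $\Gamma$ is a {\bf clean network} if it is the union of the unstable manifolds of finitely many, and at least two, hyperbolic equilibria, called its nodes, and
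\begin{enumerate}[label=(\roman*)]\itemsep1pt
\item every nonconstant orbit in $\Gamma$ goes from one node to a different node;
\item any node can be reached from any other by a chain of such orbits.
\end{enumerate}
An asymptotically stable clean network is a {\bf heteroclinic attractor}.
\end{defn}

The word ``clean'' is due to Field \cite{F17}. By (ii), all the nodes are saddles.

\begin{defn}
A space $P$ is {\bf realizable} if, for some $n$, there is a nonempty open set of parameters for which \eqref{LV} has a heteroclinic attractor that is homeomorphic to $P$ and attracts Lebesgue almost every point of $\orth$.
\end{defn}

Such an attractor $\Gamma$ is the unique minimal attractor of the system. Indeed, a nonempty compact asymptotically stable invariant set has an open basin, so it meets $\Gamma$ and contains a node. It contains the unstable manifolds of its equilibria, and hence all of $\Gamma$.

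Our main theorem is the following classification. Manifolds may have boundary.

\begin{thm}\label{main}
For a compact connected triangulable manifold $M$ of positive dimension, the following are equivalent.
\begin{enumerate}[label=(\alph*)]\itemsep1pt
\item $M$ is homeomorphic to a clean network of some system \eqref{LV}.
\item $M$ is realizable.
\item $M$ is not the interval, the $2$-disc, the $2$-sphere or the projective plane.
\end{enumerate}
\end{thm}

All smooth manifolds are triangulable. In dimensions three and higher we prove more. Call a compact connected polyhedron {\em solid} if it has dimension at least three at every point and no subpolyhedron of dimension at most one separates it.

\begin{thm}\label{solid}
Every solid polyhedron is realizable. In particular, every connected finite complex is homotopy equivalent to a heteroclinic attractor of \eqref{LV}, and every finitely presented group is the fundamental group of one.
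\end{thm}

Networks with all nodes on the axes behave quite differently. In the next statement we draw an arrow $k\to j$ if $\lambda_j(O_k)=\sigma_j-\rho_{jk}\sigma_k>0$. A set of indices is {\em transitive} if it can be ordered so that each element points to all the later ones.

\begin{thm}\label{axial}
Let $V\subset\{1,\dots,n\}$ have at least two elements, and let $O_k$ be hyperbolic for all $k\in V$. Then $\Gamma=\bigcup_{k\in V}W^u(O_k)$ is a clean network if and only if
\begin{enumerate}[label=(\roman*)]\itemsep1pt
\item no arrow leaves $V$, and the digraph on $V$ is strongly connected and has no pair of opposite arrows;
\item $N(k)=\{j:k\to j\}$ is transitive for every $k\in V$.
\end{enumerate}
In this case $\Gamma$ is homeomorphic to the simplicial complex of transitive subsets of $V$, and is homotopy equivalent to a circle.
\end{thm}

So the only surfaces that arise in this way are the cylinder and the M\"obius strip, and no closed manifold of dimension at least two arises. For the chain of \cite{AMY} with at least five saddles, the theorem gives the form of $\Gamma$ from the signs of the eigenvalues alone, without the invariant region assumed there. Its proof is independent of the others and is given in the appendix.

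The proof of Theorems~\ref{main} and \ref{solid} has an analytic part and a combinatorial part. In Sections~\ref{faces} and \ref{full} we show that a triangulation is realizable if some of its edges can be oriented so as to satisfy four conditions. The attractor is then a union of faces of the carrying simplex, which fixes its topology. In Section~\ref{two} we treat surfaces, and in Section~\ref{three} we construct the orientations for solid polyhedra and prove the main theorem.

\section{The Dynamics on the Faces}\label{faces}

\subsection{Set-up}

We use three classical results.

\medskip\noindent{\bf The carrying simplex} (Hirsch \cite{Hirsch}; see also \cite{Zeeman}). Let $\Sigma$ be the set of points whose orbit exists for all $t\in\R$ and stays in a compact subset of $\orth\setminus\{0\}$. Then $\Sigma$ is compact, invariant and asymptotically stable, and it attracts every nonzero point. The map $x\mapsto x/|x|$ is a homeomorphism of $\Sigma$ onto the standard simplex.

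\medskip\noindent{\bf The Butler-McGehee lemma} (see \cite{SW}). If a hyperbolic equilibrium $E$ belongs to a compact $\alpha$- or $\omega$-limit set $\Omega\ne\{E\}$, then $\Omega$ contains a nonconstant orbit that ends at $E$ and one that starts at $E$.

\medskip\noindent{\bf Continuation of Morse decompositions} (Conley \cite{Conley}). Suppose that the maximal invariant set of an isolating neighborhood $N$ has a Morse decomposition whose Morse sets have disjoint isolating neighborhoods $N_1,\dots,N_r\subset N$. Then for every nearby flow the maximal invariant sets of the $N_i$ form a Morse decomposition, in the same order, of the maximal invariant set of $N$.

\medskip
For a set of indices $\tau$, put $\Sigma_\tau=\{x\in\Sigma:\supp x\subset\tau\}$. If $X$ is a simplicial complex whose vertices are among $1,\dots,n$, then
$$
\Sigma_X=\bigcup_{\tau\in X}\Sigma_\tau
$$
is a compact invariant set homeomorphic to $X$.

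We will also use a simple observation. If an orbit with support $\tau$ tends to an equilibrium $E$ as $t\to-\infty$, then $\supp E\subset\tau$ and $\lambda_j(E)\ge0$ for all $j\in\tau$. If it tends to $E$ as $t\to+\infty$, the same holds with $\lambda_j(E)\le0$.

\subsection{Wirings}

Let $G$ be a simple graph on $\{1,\dots,n\}$, $n\ge2$, in which some edges have been given one direction. These edges are {\em arrows}, and the others are {\em plain}. Two vertices are adjacent if they are joined by an edge of either kind. Let $X$ be the clique complex of $G$, whose simplices are the sets of pairwise adjacent vertices.

A {\em state} is a nonempty clique that contains no arrow. A vertex $w\notin S$ {\em invades} a state $S$ if it is adjacent to every vertex of $S$ and $u\to w$ for some $u\in S$. Let $U(S)$ be the set of invaders. For states $S,T$ we write
$$
S\Rightarrow T\quad\text{if}\quad T\subset S\cup U(S).
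$$
In particular $S\Rightarrow T$ if $T\subset S$, and $\{u\}\Rightarrow\{w\}$ if $u\to w$.

Finally, let $w,z$ be distinct nonadjacent vertices. We say that $w$ {\em outruns} $z$ if there is a plain edge whose two ends both point to $w$ and are both adjacent to $z$.

\begin{defn}
The graph $G$ is a {\bf wiring} of $X$ if
\begin{enumerate}[label=(W\arabic*),leftmargin=3.5em]\itemsep1pt
\item no clique contains a directed cycle;
\item any two invaders of a state are adjacent;
\item no two vertices outrun each other;
\item every state can be reached from every other by steps $\Rightarrow$.
\end{enumerate}
\end{defn}

It is enough to check (W2) for states with one or two vertices, since two invaders of $S$ also invade the state formed by the tails of their arrows.

To a wiring we attach the {\em base parameters} $\sigma_i=1$, $\rho_{ij}=2-B_{ij}$, where
\begin{equation}\label{base}
B_{ij}=\begin{cases}
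1&\text{if } i=j,\\
1+\epsilon&\text{if } j\to i,\\
0&\text{if $i,j$ are adjacent and } j\not\to i,\\
-L&\text{if $i\ne j$ are not adjacent,}
\end{cases}
\qquad \epsilon=\frac1{4n},\quad L=9n^2.
\end{equation}

\begin{thm}\label{wiring}
Let $G$ be a wiring of $X$. For all parameters close to the base parameters, $\Sigma_X$ is a heteroclinic attractor with one node for each state, and it attracts almost every point. Thus $X$ is realizable.
\end{thm}

The proof is completed in Section~\ref{parsets}.

\subsection{The Heteroclinic Orbits}

At the base parameters we have $\lambda_i(x)=1-2|x|+(Bx)_i$. Let $S$ be a state with $k$ vertices and indicator vector $\one_S$. Then $E_S=\one_S/(2k-1)$ is an equilibrium, and
$$
\lambda_j(E_S)=\frac{g_j(S)}{2k-1},\qquad g_j(S)=\sum_{i\in S}B_{ji}-1.
$$
We always have $g_j(S)<2n$. For $j\notin S$,
\begin{equation}\label{rates}
\begin{aligned}
g_j(S)&=m(1+\epsilon)-1&&\text{if $S\cup\{j\}$ is a clique with $m$ arrows from $S$ to $j$,}\\
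g_j(S)&<2n-L&&\text{if $S\cup\{j\}$ is not a clique.}
\end{aligned}
\end{equation}
Thus $\lambda_j(E_S)$ is positive for $j\in U(S)$ and negative for the other $j\notin S$. The remaining eigenvalues are $-1$ and, with multiplicity $k-1$, the number $1/(2k-1)$. So $E_S$ is hyperbolic. For nearby parameters it persists with the same support and the same signs, and we keep the name $E_S$.

Let $\tau$ be a clique. By (W1) its vertices can be listed so that all arrows point forward. Go through the list, keeping a vertex exactly when no vertex kept earlier points to it. The result is a state $\kappa(\tau)$, the {\em kernel} of the acyclic digraph $\tau$. It is the only state in $\tau$ from which every other vertex of $\tau$ receives an arrow. By (W2), the cliques with kernel $S$ are precisely the sets $\tau$ with $S\subset\tau\subset S\cup U(S)$. This partition of $X$ resembles a combinatorial vector field in the sense of Forman \cite{Forman}. The next lemma shows that the flow follows it.

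\begin{lem}\label{network}
For all parameters close to the base parameters,
\begin{equation}\label{Wu}
W^u(E_S)=\{x\in\Sigma: S\subset\supp x\subset S\cup U(S)\}
\end{equation}
for every state $S$, and $\Sigma_X$ is a clean network with nodes $E_S$.
\end{lem}

\begin{proof}
Fix a clique $\tau$ and number its vertices $1,2,\dots$ so that all arrows point forward. For a state $S\subset\tau$ put $h(S)=\sum_{i\in S}2^{-i}$. In the first three steps we use the base parameters.

{\em Step 1: backward limits.} Let $x\in\Sigma$ have support $\tau'\subset\tau$. The direction $u=x/|x|$ satisfies
$$
\dot u_i=|x|\,u_i\big((Bu)_i-u\cdot Bu\big).
$$
Compare this with the auxiliary system $\dot z_i=z_i(1-(Bz)_i)$, $z(0)=x$. The direction $z/|z|$ satisfies the same equation with $-|z|$ in place of $|x|$. The auxiliary system is triangular:
$$
\dot z_i=z_i\Big(1-(1+\epsilon)\sum_{j\in\tau',\ j\to i}z_j-z_i\Big),\qquad i\in\tau'.
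$$
By induction on $i$, as $t\to+\infty$ we have $z_i\to1$ for $i\in\kappa(\tau')$, and $z_i\to0$ otherwise. Both $|x(t)|$ for $t\le0$ and $|z(t)|$ for $t\ge0$ lie between positive constants. So the backward path of $u$ is the forward path of $z/|z|$, up to a change of time. Since radial projection is a homeomorphism on $\Sigma$, we get $\phi^tx\to E_{\kappa(\tau')}$ as $t\to-\infty$. In particular, the $E_S$ with $S\subset\tau$ are the only equilibria in $\Sigma_\tau$.

{\em Step 2: if a nonconstant orbit in $\Sigma_\tau$ goes from $E_S$ to $E_T$, then $h(S)>h(T)$.} Let $\tau'$ be its support. Then $S=\kappa(\tau')$, which by construction is the unique maximizer of $h$ among the states in $\tau'$. So we only need to exclude $T=S$. If $\tau'\ne S$, then $\lambda_j(E_S)>0$ for $j\in\tau'\setminus S$, and the orbit cannot end at $E_S$. If $\tau'=S$, then $x_i>x_j$ for some $i,j\in S$, because $x\in\Sigma\setminus\{E_S\}$. Since $\frac{d}{dt}\log(x_i/x_j)=x_i-x_j$, the ratio increases and cannot tend to $1$.

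{\em Step 3: forward limits.} Let $x\in\Sigma_\tau$. By Step 1 the set $\omega(x)$ contains an equilibrium. Take the one, $E_T$, with the largest $h$. If $\omega(x)\ne\{E_T\}$, then $\omega(x)$ contains a nonconstant orbit ending at $E_T$. This orbit starts at an equilibrium of $\omega(x)$ with larger $h$, a contradiction.

{\em Step 4: perturbation.} Restrict the system to the face $\{\supp x\subset\tau\}$, and take for $N$ the box $\{x_i\le2\}$ in this face. The origin is a repeller, so a nonzero full orbit in $N$ either lies in $\Sigma_\tau$ or starts at the origin. In the second case its $\omega$-limit set lies in $\Sigma_\tau$, and the argument of Step 3 shows that this set is an equilibrium. Hence the origin, followed by the $E_S$ in order of decreasing $h$, is a Morse decomposition.

By hyperbolicity there is a small ball about each of these equilibria that contains, for all nearby parameters, no full orbit except the continued equilibrium. So by continuation, for nearby parameters every nonconstant orbit in $\Sigma_\tau$ still goes from some $E_S$ to some $E_T$ with $h(S)>h(T)$. There are finitely many cliques, so one neighborhood of the base parameters serves for all of them.

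{\em Step 5: the unstable manifolds.} A point of $W^u(E_S)$ belongs to $\Sigma$, and the signs of the $\lambda_j(E_S)$ force its support to lie between $S$ and $S\cup U(S)$. Conversely, a set between these two is a clique with kernel $S$. A point of $\Sigma$ with this support lies in some $W^u(E_{S'})$ by Step 4, and $S'=S$ by uniqueness of the kernel. This proves \eqref{Wu} and shows that $\Sigma_X=\bigcup_SW^u(E_S)$.

{\em Step 6: chains.} Let $S\Rightarrow T$ with $T\ne S$, and put $\tau=S\cup U(S)$. Then $E_T$ is a limit of points of $\Sigma$ with support $\tau$, and these lie in $W^u(E_S)$. Follow them backward until they first meet a small sphere about $E_T$. The times needed tend to infinity. A limit of the meeting points therefore has its whole forward orbit in the small ball, and so tends to $E_T$. This nonconstant orbit lies in $\Sigma_\tau$ and starts at some $E_{T'}$ with $T'\subset\tau$ and $h(T')>h(T)$. If $T'\ne S$ we repeat the argument. Since $h$ increases, we arrive at a chain from $E_S$ to $E_T$. By (W4), any two nodes are joined by a chain.
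\end{proof}

\section{The Dynamics in the Whole Orthant}\label{full}

\subsection{Asymptotic Stability}

We use average Lyapunov functions, a method due to Hofbauer (see \cite{Hof,HS}), with one function for each missing edge.

\begin{lem}\label{stable}
Let $X$ be the clique complex of a graph on $\{1,\dots,n\}$, and let $\Sigma_X$ be a clean network. Suppose that for each pair $i\ne j$ of nonadjacent vertices there are $a,b>0$ such that $a\lambda_i+b\lambda_j<0$ at every node. Then $\Sigma_X$ is asymptotically stable.
\end{lem}

\begin{proof}
For each such pair put $Q_{ij}=x_i^ax_j^b$ and $\psi_{ij}=a\lambda_i+b\lambda_j$. Then
$$
Q_{ij}(\phi^tx)=Q_{ij}(x)\exp\int_0^t\psi_{ij}(\phi^sx)\,ds.
$$
Let $Q=\sum Q_{ij}$, so that $\Sigma_X=\Sigma\cap\{Q=0\}$.

By Poincar\'e recurrence, every invariant probability measure on $\Sigma_X$ is carried by the nodes, so it gives $\psi_{ij}$ a negative integral. It follows that for all large $T$,
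$$
\int_0^T\psi_{ij}(\phi^sx)\,ds<-1\qquad\text{for all }x\in\Sigma_X.
$$
Otherwise a limit of averages over longer and longer orbit segments would be an invariant measure with nonnegative integral. Fix one $T$ for all the pairs. The inequalities persist on a neighborhood $W$ of $\Sigma_X$, so $Q\circ\phi^T\le e^{-1}Q$ on $W$.

Let $W'\subset W$ be any neighborhood of $\Sigma_X$. For small $\eta$ it contains the set $\{\dist(x,\Sigma)\le\eta,\ Q\le\eta\}$. Let $C\ge1$ bound the factor by which $Q$ can grow in a time at most $T$ within distance $\eta$ of $\Sigma$. If $x$ is close enough to $\Sigma_X$, then $Q(x)\le\eta/C$, and the forward orbit of $x$ stays within $\eta$ of $\Sigma$. By induction on $k$, we have $\phi^{kT}x\in W'$ and $Q(\phi^{kT}x)\le e^{-k}Q(x)$. So the whole forward orbit stays in $W'$. Along it, $Q$ and the distance to $\Sigma$ both tend to zero.
\end{proof}

\subsection{The Basin of Attraction}

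Volume arguments in logarithmic coordinates are classical for the replicator equation (see \cite{HS}). Here the $\sigma_i$ need not be equal, so we follow the area of a moving hypersurface. Put $\sigma_*=\min_i\sigma_i$.

\begin{lem}\label{basin}
Let $\Gamma\subset\Sigma$ be a compact, invariant, asymptotically stable set that contains $O_1,\dots,O_n$. Suppose there is $\gamma>0$ such that $|E|\le\sigma_*-\gamma$ for every equilibrium $E$ with at least two positive coordinates. Then $\Gamma$ attracts almost every point.
\end{lem}

\begin{proof}
Let $R$ be the set of points of $\Sigma$ that are not attracted to $\Gamma$. It is compact and invariant. An ergodic measure $\mu$ on $R$ is carried by the points with one support $S$, which has at least two elements. Applying the ergodic theorem and recurrence to $\frac d{dt}\log x_i=\lambda_i$ gives $\int\lambda_i\,d\mu=0$ for $i\in S$. Since $\lambda_i$ is affine, the barycenter of $\mu$ is an equilibrium with support $S$. Hence $\int|x|\,d\mu\le\sigma_*-\gamma$, and the same holds for all invariant probability measures on $R$. If $x\ne0$ is not attracted to $\Gamma$, then $\omega(x)\subset R$, and therefore
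\begin{equation}\label{mass}
\limsup_{t\to\infty}\frac1t\int_0^t|\phi^sx|\,ds\le\sigma_*-\gamma.
\end{equation}

In the open orthant use the coordinates $y_i=\log x_i$, in which $\dot y=\sigma-\rho x$. Let $\one=(1,\dots,1)$, let $H$ be a hyperplane $\{\one\cdot y=\text{const}\}$, and let $\pi$ be the orthogonal projection onto $\one^\perp$. For $t\ge0$ put $\Phi_t=\pi\circ\phi^t|_H$.

The map $\Phi_t$ is injective. Indeed, if $\Phi_t(y)=\Phi_t(y')$, then $\phi^ty$ and $\phi^ty'$ differ by a multiple of $\one$, so they are comparable in the coordinatewise order. The time-reversed system is cooperative and preserves this order. Thus $y$ and $y'$ are comparable points of $H$, and they coincide.

Fix $y\in H$. The matrix $A(t)=D\phi^t(y)$ solves $\dot A=-\rho\diag(x)A$. Since $\rho_{ii}=1$,
$$
\det A(t)=\exp\Big(-\int_0^t|x(s)|\,ds\Big).
$$
Let $\xi=(A^{-1})^{\top}\one$ and $m=\xi\cdot\one$. By the cofactor formula for $A^{-1}$, the Jacobian of $\Phi_t$ at $y$ is
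$$
J_t(y)=\frac{m(t)}{n}\det A(t).
$$
We have $\dot\xi=\diag(x)\rho^{\top}\xi$, so $\xi$ stays positive and $\dot m=\xi\cdot\rho x\ge(\min\rho_{ij})|x|\,m$. As $|x(t)|$ is bounded away from zero, $m\to\infty$. Moreover $\dot y(t)=A(t)\dot y(0)$, so $\xi\cdot\dot y$ is a constant $c$. Thus
$$
\dot m=\xi\cdot\sigma-c\ge\sigma_*m-c.
$$
Together these facts give $\liminf t^{-1}\log m(t)\ge\sigma_*$. By \eqref{mass}, if $y$ is not attracted to $\Gamma$, then $\liminf t^{-1}\log J_t(y)\ge\gamma$.

Let $Z\subset H$ be a bounded measurable set of such points. The speed $\dot y$ is uniformly bounded along their forward orbits, so $\Phi_t(Z)$ lies in a ball of radius $O(t)$. By injectivity, $\int_ZJ_t=O(t^{n-1})$. Since $t^{-n}J_t\to\infty$ on $Z$, Fatou's lemma shows that $Z$ has measure zero in $H$. Fubini's theorem completes the proof.
\end{proof}

\subsection{An Open Set of Parameters}\label{parsets}

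\begin{proof}[Proof of Theorem~\ref{wiring}]
By Lemma~\ref{network}, $\Sigma_X$ is a clean network. The hypothesis of Lemma~\ref{stable} consists of finitely many strict inequalities, so we may check it at the base parameters.

Let $w,z$ be distinct and nonadjacent. By (W3) we may assume that $z$ does not outrun $w$. Put $\delta=1/(2n)$. We claim that $\delta g_w(S)+g_z(S)<0$ for every state $S$. We use \eqref{rates} in three cases.
\begin{itemize}\itemsep1pt
\item One of $S\cup\{w\}$ and $S\cup\{z\}$ is not a clique. This includes the cases $w\in S$ and $z\in S$. The sum is less than $4n-\delta L<0$.
\item Both are cliques and $z$ does not invade $S$. The sum is less than $2n\delta-1=0$.
\item Both are cliques and $z$ invades $S$. Then $w$ does not invade, by (W2). Only one arrow goes from $S$ to $z$, since $z$ does not outrun $w$. The sum is $\epsilon-\delta<0$.
\end{itemize}

It remains to verify the hypothesis of Lemma~\ref{basin}. Every vertex is a state, so $\Sigma_X$ contains all the $O_k$. Suppose that no $\gamma>0$ works on any neighborhood of the base parameters. Equilibria satisfy $E_i\le\sigma_i$, so we can pass to a limit. At the base parameters we obtain a set $S$ with at least two elements and a point $E$ such that
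$$
\supp E\subset S,\qquad |E|\ge1,\qquad \lambda_i(E)=0\ \text{ for all } i\in S.
$$
Then
$$
|E|=E\cdot\rho E=|E|^2+\sum_{i<j}(\rho_{ij}+\rho_{ji}-2)E_iE_j.
$$
By \eqref{base} all the coefficients $\rho_{ij}+\rho_{ji}-2$ are positive. So $E=O_i$ for some $i\in S$. But $\lambda_j(O_i)=1-\rho_{ji}\ne0$ for every $j\ne i$, a contradiction.
\end{proof}

\section{Two Dimensions}\label{two}

\subsection{Bands}

One building block serves for all our wirings. Let $Y$ be a finite simple graph without triangles. A {\em band} over $Y$ consists of a cycle $C$ of new vertices, called the {\em core}, and two {\em sides} attached to different components of $Y$. We write $c^+$ and $c^-$ for the successor and predecessor of $c\in C$. There are two kinds of side.
\begin{itemize}\itemsep1pt
\item A {\em walk side} is given by a closed walk $y_0,y_1,\dots,y_m=y_0$ in $Y$, with $m\ge4$. We choose vertices $b_0,b_1,\dots,b_m=b_0$ in cyclic order on $C$, called {\em junctions}, and join $y_i$ to every vertex of the arc $[b_i,b_{i+1}]$.
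\item A {\em cone side} is given by an isolated vertex $f$ of $Y$, which we join to all of $C$.
\end{itemize}
Every band has at least one walk side. Cores are as long as we please, and any two junctions on a core, of the same side or not, are at distance at least three.

Attach some bands with disjoint cores to $Y$. The cliques of the resulting graph have at most three vertices. Its triangles are
$$
\{c,c^+,y_i\}\ \text{ for }c\in[b_i,b_{i+1}),\qquad \{y_{i-1},y_i,b_i\},\qquad \{c,c^+,f\}.
$$
So in the clique complex a cone side is a disc bounded by $C$. A walk side is an annulus with one boundary circle equal to $C$ and the other glued to $Y$ along the walk.

We use the following arrows, and leave all other edges plain.
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]\itemsep1pt
\item $c\to c^+$ on every core.
\item $b_i\to y_i$ at every junction.
\item Some edges of $Y$ are arrows, called {\em drains}. At most one drain leaves each vertex.
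\item In some of the triangles $\{y_{i-1},y_i,b_i\}$ for which $y_{i-1}\to y_i$ is a drain, there is an arrow $y_{i-1}\to b_i$, called a {\em gate}. At most one gate leaves each vertex.
\end{enumerate}
Junctions lead out of a core and gates lead into it.

\begin{lem}\label{band}
For any choice of drains and gates:
\begin{enumerate}[label=(\roman*)]\itemsep1pt
\item Conditions (W1)--(W3) hold. Any vertex that is outrun is a core vertex other than a junction.
\item Every state in a walk side can be reached from any vertex of its core, through states in that side.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the first kind of triangle, all arrows point forward in the order $c,y_i,c^+$. In the second kind they do so in the order $y_{i-1},b_i,y_i$, unless $y_i\to y_{i-1}$. In that case the triangle has no gate, and we use the order $b_i,y_i,y_{i-1}$. The third kind has one arrow. This proves (W1).

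A vertex with two outgoing arrows is either a junction $b_i$, pointing to $b_i^+$ and $y_i$, or the tail $y_{i-1}$ of a gate, pointing to $y_i$ and $b_i$. In both cases the two heads are adjacent. Next consider the plain edges.
\begin{itemize}\itemsep1pt
\item A plain edge of $Y$ has no invader. Indeed, $Y$ has no triangles, and the only neighbors of the head of a gate in that component of $Y$ are the two ends of a drain.
\item The only invader of $\{f,c\}$ is $c^+$, and $f$ does not point to it.
\item A plain edge $\{y_i,c\}$ has $c\in(b_i,b_{i+1}]$. Its ends have exactly two common neighbors. One is $c^-$, which does not invade. The other is $c^+$ if $c\ne b_{i+1}$, and $y_{i+1}$ if $c=b_{i+1}$, and this one invades.
\end{itemize}
This proves (W2). Both ends of a plain edge point to the same vertex only in the last case, and only if $c^+=b_{i+1}$ or $c=b_{i+1}$. The vertex that is outrun can then only be $c^-$, which is not a junction. Such a vertex receives just one arrow, so it outruns nothing. This proves (W3).

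(ii) We can move around the core by (A1). From a junction we have
$$
\{b_i\}\Rightarrow\{y_i,b_i^+\}\Rightarrow\{y_i,b_i^{++}\}\Rightarrow\cdots,
$$
which reaches all the plain edges $\{y_i,c\}$, and hence also $\{y_i\}$. If $\{y_i,y_{i+1}\}$ is plain, there is no gate $y_i\to b_{i+1}$. Then $\{y_i,b_{i+1}\}$ is a state, and $\{y_i,b_{i+1}\}\Rightarrow\{y_i,y_{i+1}\}$.
\end{proof}

\subsection{Surfaces}

\begin{prop}\label{surfaces}
Every compact connected surface $M$ with $\chi(M)\le0$ is realizable.
\end{prop}

\begin{proof}
Suppose first that $M$ is not the torus. By the classification of surfaces, $M$ is a connected sum $M_1\#M_2$ in which neither summand is a sphere. (If $M$ has boundary, take $M_2$ to be a disc.) Present $M_k$ as a polygon whose boundary word is a nonempty product of blocks $aba^{-1}b^{-1}$, $aa$ and $cdc^{-1}$. The word is a closed walk that covers a connected graph $Y_k$. The letters $a$ and $d$ are loops of $Y_k$. Subdivide each edge into four, so that $Y_k$ becomes simple and has no triangles.

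Attach one band to $Y=Y_1\sqcup Y_2$, with these two walks as its sides. Each side is $M_k$ with an open disc removed, so the clique complex is homeomorphic to $M$.

In each $Y_k$ choose one of the subdivided loops, and orient it by drains in a direction in which the walk traverses it. Put a gate on one of these drains. Give every other vertex of $Y_k$ a drain along a shortest path to this cycle. Now every state leads to a vertex, and every vertex leads to the core. By Lemma~\ref{band}(ii) the core leads to every state. So (W4) holds, and Theorem~\ref{wiring} applies.

For the torus, let $Y$ consist of two $4$-cycles oriented by drains. Attach two bands, each with these two oriented cycles as its sides. On each cycle put one gate into each core, at different vertices. The same argument applies.
\end{proof}

For the converse we use the index theorem of Le Calvez and Yoccoz \cite{LY}. Let $z$ be a fixed point of an orientation preserving local homeomorphism $F$ of the plane. Suppose that $\{z\}$ is a locally maximal invariant set, and that $z$ is neither a sink nor a source. The theorem provides integers $q,r\ge1$ such that the index of $F^k$ at $z$ equals $1-rq$ for all positive multiples $k$ of $q$.

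\begin{prop}\label{obstruction}
A clean network $\Gamma$ is not homeomorphic to an interval. If it is homeomorphic to a surface, then $\chi(\Gamma)\le0$.
\end{prop}

\begin{proof}
An endpoint of an interval is fixed by the flow, so it would be a node. Only one nonconstant orbit would be adjacent to it. But every node needs an incoming orbit and a different outgoing one.

Let $\Gamma$ be a closed surface and let $F=\phi^1|_\Gamma$. The fixed points of each $F^k$ are the nodes. Each node is locally maximal by hyperbolicity. It is neither a sink nor a source in $\Gamma$, since it has incoming and outgoing orbits. The flow is an isotopy from the identity to $F$ that fixes the nodes, so $F$ preserves the local orientation at each of them. Hence for a suitable $k$ all the indices of $F^k$ are nonpositive. By the Lefschetz formula their sum is $\chi(\Gamma)$.

If $\Gamma$ has boundary, then the boundary is invariant and the flow extends to the double of $\Gamma$. The fixed points on the double have the same properties, and its Euler characteristic is $2\chi(\Gamma)$.
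\end{proof}

\section{Three and More Dimensions}\label{three}

Let $P$ be a solid polyhedron. We will put a band with a cone side into each triangle of a triangulation. On a surface, the apex of the cone would be a sink. The third dimension gives it a way out.

\subsection{Set-up}

Let $K$ be the barycentric subdivision of a triangulation of $P$. We call its vertices {\em corners}, and its simplices of dimension at least three {\em cells}. Every simplex of $K$ lies in a cell.

The boundary of a triangle of the original triangulation becomes a $6$-cycle $Z$ without chords in $K$. Number the corners in order of nondecreasing graph distance from $Z$. Direct the edges of $Z$ cyclically, and direct every other edge of $K$ toward its end with the smaller number. A simplex meets $Z$ in at most one edge. So each cell $\tau$ has a corner $\ell(\tau)$ such that all edges of $\tau$ at $\ell(\tau)$ are directed toward $\ell(\tau)$.

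For each corner $v$ choose an {\em exit edge} $e_v$ directed away from $v$. For $v\in Z$ take the edge of $Z$, and otherwise take an edge to a corner closer to $Z$. Following exit edges always leads to $Z$, and $Z$ is the only cycle made of exit edges. Note that
\begin{equation}\label{exit}
e_{\ell(\tau)}\not\subset\tau\qquad\text{for every cell }\tau.
\end{equation}

\begin{lem}\label{triangles}
Any two triangles of $K$ are joined by a chain of triangles in which consecutive ones share an edge that is not an exit edge.
\end{lem}

\begin{proof}
If the four faces of a tetrahedron are split into two nonempty groups, then the edges between the groups form a cycle of length three or four. One of these is not an exit edge. So the four faces are joined by chains, and hence so are all the triangles of any cell.

Now sort the open simplices of dimension at least two according to the chain class of their triangles. This divides the complement of the $1$-skeleton into finitely many relatively closed sets. Since $P$ is solid, there is only one class.
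\end{proof}

\subsection{The Subdivision and Its Arrows}

Fix an integer $r$ larger than the number of triangles of $K$. We subdivide $K$ in four steps.
\begin{enumerate}\itemsep1pt
\item In the interior of each edge $e$, place a path $I_e$ with $2r$ vertices. Join each end of $I_e$ to the corner next to it.
\item In each triangle $t$, near each corner $v$, place a vertex $a(t,v)$. Join it to $v$ and to the two path ends in $t$ next to $v$. The three paths and the three vertices $a(t,v)$ form a polygon $\Pi_t$.
\item Fill $\Pi_t$ with a band that has core $C_t$, the walk side $\Pi_t$, and a cone side with a new apex $f_t$. Here $Y$ is the union of the polygons and the isolated vertices $f_t$. The directions of the walks are arbitrary, except that for one triangle $t_0$ containing an edge of $Z$, the walk follows the direction of that edge.
\item For each cell $\tau$ add a vertex $\hat\tau$. Join it to all the vertices in $\tau$ obtained so far, including the corners, and join $\hat\tau$ to $\hat\tau'$ whenever $\tau\subsetneq\tau'$.
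\end{enumerate}

After the first three steps, the only new triangles outside the bands are the two at each edge $\{v,a(t,v)\}$. So the clique complex $X_2$ at that stage triangulates the $2$-skeleton of $K$. Each simplex of $X_2$ has a vertex in the relative interior of the smallest simplex of $K$ that contains it. Hence a simplex of $X_2$ whose vertices lie in a cell $\tau$ is contained in $\tau$. The last step therefore cones off the boundaries of the cells in order of dimension, and the final clique complex $X$ triangulates $P$.

The simplices of $X$ are the nonempty sets $A\cup T$ of the following form. The set $T$ consists of the vertices $\hat\tau$ for a chain of cells, and $A$ is a simplex of $X_2$ that lies in all these cells. Either part may be empty.

In addition to (A1) and (A2), we use the following arrows.
\begin{enumerate}[label=(B\arabic*),leftmargin=3.5em]\itemsep1pt
\item All the pieces of an exit edge $e_v$ point away from $v$. On any other edge $e$ the middle piece is plain, and the remaining pieces point away from the middle. The arrows inside the paths $I_e$ are the drains.
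\item For each edge $e$ that is not an exit edge and each triangle $t\supset e$, there is a gate from $I_e$ into $C_t$. There is one more gate, into $C_{t_0}$ from the chosen edge of $Z$.
\item $a(t,v)\to v$ for all $t$ and $v\in t$, and $\hat\tau\to\ell(\tau)$ for all cells $\tau$.
\item For each triangle $t$ and each cell $\tau\supset t$, we choose a {\em special} vertex $c(t,\tau)\in C_t$, and put $c(t,\tau)\to\hat\tau$ and $c(t,\tau)\to f_t$. The special vertices are distinct and are not junctions.
\item For each triangle $t$ we choose one cell $\tau_t\supset t$ and put $f_t\to\hat\tau_t$.
\end{enumerate}
The gates in (B2) can be chosen with distinct tails. Indeed, each walk agrees in direction with one half of $I_e$, and each half has $r-1$ drains.

We record a consequence of \eqref{exit}:
\begin{equation}\label{buffer}
\parbox{0.8\textwidth}{If a vertex $x$ of $X_2$ lies in a cell $\tau$ and is adjacent to $\ell(\tau)$, then the only arrow leaving $x$ is $x\to\ell(\tau)$.}
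\end{equation}
Such an $x$ is either a vertex $a(t,\ell(\tau))$ or a path end that points to $\ell(\tau)$. It has no drain, and so it has no gate.

\subsection{Verification of the Wiring Conditions}

\begin{lem}\label{local}
Conditions (W1), (W2) and (W3) hold.
\end{lem}

\begin{proof}
(W1) No triangle of $X_2$ is a directed cycle. For the walk sides this is Lemma~\ref{band}. In $\{c,c^+,f_t\}$ no arrow leaves $f_t$. A triangle at a corner has a plain edge, which joins $a(t,v)$ to a path end.

Now take a clique $A\cup T$. There are no arrows inside $T$. Arrows from $T$ to $A$ end at corners, while arrows from $A$ to $T$ start at core vertices or apexes. These are not adjacent to corners, so the two kinds of arrow do not occur in the same clique.

(W2) A special vertex points to $c^+$, $f_t$ and $\hat\tau$, which are pairwise adjacent. The other vertices with several outgoing arrows are junctions and tails of gates, and they were treated in Lemma~\ref{band}. There are five kinds of plain edge.
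\begin{enumerate}\itemsep1pt
\item $\{y_i,c\}$ in a triangle $t$. It has one invader in $X_2$, as in Lemma~\ref{band}. If $c=c(t,\tau)$, it has the further invader $\hat\tau$, which is adjacent to every vertex in $t$.
\item $\{f_t,c\}$ with $c$ not special. The invaders are $c^+$ and $\hat\tau_t$, which are adjacent.
\item A plain edge of $Y$. It has no invader in the bands. A middle piece therefore has no invader at all, and an edge at $a(t,v)$ is invaded only by $v$.
\item $\{x,\hat\tau\}$ with $x\in X_2$. If $x$ is adjacent to $\ell(\tau)$, then $\ell(\tau)$ is the only invader, by \eqref{buffer}. Otherwise all the invaders receive arrows from $x$, so they are pairwise adjacent.
\item $\{\hat\tau,\hat\tau'\}$ with $\tau\subset\tau'$. The corner $\ell(\tau')$ invades only if it lies in $\tau$, and then it equals $\ell(\tau)$. So $\ell(\tau)$ is the only invader.
\end{enumerate}

(W3) Suppose that $w$ outruns $z$ by means of some plain edge. The ends of an edge of the second kind do not point to a common vertex. For the last three kinds, $w$ is a corner.

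For the first kind, $w$ lies in $t$. Every vertex $\hat\tau$ adjacent to $c$ is then adjacent to $w$, and no corner is adjacent to $c$. So $z$ lies in the band, and by Lemma~\ref{band} it is a core vertex other than a junction. It still receives just one arrow, so it does not outrun $w$.

Thus two vertices that outrun each other must both be corners. No vertex of $X_2$ is adjacent to two corners. So if a corner $w$ outruns a corner $z$, the plain edge is of the fifth kind, with $w=\ell(\tau)$ and $z\in\tau$. The edge of $K$ between $z$ and $w$ is then directed toward $w$. It cannot also be directed toward $z$.
\end{proof}

\begin{lem}\label{reach}
Condition (W4) holds.
\end{lem}

\begin{proof}
{\em Every state leads to every core.} A state leads to each of its vertices. From a vertex outside the cores, the arrows (B1), (B3) and (B5) lead to a corner. From there the exit edges lead to $Z$, and then around $Z$ to the gate into $C_{t_0}$.

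The core $C_t$ leads to every vertex of $\Pi_t$ by (A2). By (B2) it therefore leads to $C_{t'}$ whenever $t$ and $t'$ share an edge that is not an exit edge. By Lemma~\ref{triangles}, all the cores lead to one another.

{\em Every state is reached from some core.} Fix a triangle $t$. Every state in the band of $t$ is reached from $C_t$ through states in this band. For the walk side this is Lemma~\ref{band}(ii). In the cone side, start from a special vertex $c$ and take the steps $\{c\}\Rightarrow\{f_t,c^+\}\Rightarrow\{f_t,c^{++}\}\Rightarrow\cdots$, stopping before the next special vertex. In this way we reach all the plain edges at $f_t$, and hence $\{f_t\}$.

Now let $T$ correspond to a chain of cells that contain $t$. For a state $A$ in the band of $t$, put
$$
A[T]=A\cup\{\hat\tau\in T:\text{ no arrow goes from $A$ to }\hat\tau\}.
$$
This is a state, because $A$ contains no corner. The omitted vertices of $T$ invade it, and so does every invader of $A$ that lies in $t$. Hence for states $A,A'$ in the band,
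\begin{equation}\label{lift}
A\Rightarrow A'\quad\text{implies}\quad A[T]\Rightarrow A'[T].
\end{equation}

We show by induction on the size of $T$ that all the states $A[T]$ are reached from $C_t$. The case $T=\emptyset$ has been done. Let $\hat\tau\in T$ and $c=c(t,\tau)$. Then $\{c\}[T]=\{c\}[T\setminus\{\hat\tau\}]$, and this state is reached by the induction hypothesis. Applying \eqref{lift} to a sequence of steps from $\{c\}$ to $A$ in the band, we reach $A[T]$.

Finally, let $A\cup T$ be any state. Choose a triangle $t$ that contains $A$ and lies in all the cells of $T$. If $A$ is nonempty and contains no corner, then $A$ lies in the band of $t$ and $A\cup T=A[T]$. If $A$ contains a corner $v$, then $A=\{v\}$, since all edges of $X_2$ at $v$ are arrows. In this case
$$
\{a(t,v)\}[T]=\{a(t,v)\}\cup T\Rightarrow\{v\}\cup T.
$$
If $A$ is empty, then $T$ is a subset of $\{a(t,v)\}[T]$ for any corner $v$ of $t$.
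\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{solid}]
By Lemmas~\ref{local} and \ref{reach}, $P$ has a triangulation with a wiring. So $P$ is realizable by Theorem~\ref{wiring}.

A connected manifold of dimension at least three is not separated by a closed set of dimension at most one. Hence every compact connected triangulated manifold of such a dimension is solid. A connected finite complex is homotopy equivalent to one of these, namely to a regular neighborhood in a Euclidean space of high dimension.
\end{proof}

\begin{thm*}[Theorem~\ref{main}, restated]
The interval, the $2$-disc, the $2$-sphere and the projective plane are not homeomorphic to clean networks of \eqref{LV}. Every other compact connected triangulable manifold of positive dimension is realizable.
\end{thm*}

\begin{proof}
The three surfaces in the list are the compact connected surfaces with positive Euler characteristic. So the first statement is Proposition~\ref{obstruction}. The circle is realizable because a directed $4$-cycle is a wiring. The remaining surfaces are covered by Proposition~\ref{surfaces}, and the manifolds of higher dimension by Theorem~\ref{solid}.
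\end{proof}

\section{Conclusion}

The shape of a heteroclinic attractor of the competitive Lotka-Volterra system depends on the kind of states that it connects. If one mode is active in each state, then the attractor has the homotopy type of a single cycle, however many choices the states offer. If several modes may be active together, then every connected finite homotopy type occurs, and only four triangulable manifolds are excluded. Equal growth rates and three strengths of inhibition between distinct modes are enough.

Several questions remain. Our attractors are polyhedra, so we say nothing about manifolds that have no triangulation. We have made no attempt to minimize the number of modes. Finally, although almost every orbit converges to $\Gamma$ and no smaller set is asymptotically stable, we do not claim that a typical orbit accumulates on all of $\Gamma$. It would be interesting to know which part of the topology such an orbit explores, with or without noise.

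\appendix
\section{The Topological Form of Networks with Nodes on the Axes}

Here we prove Theorem~\ref{axial}. Arrows are as in that theorem.

\begin{prop}
If $\Gamma$ is a clean network, then conditions (i) and (ii) hold.
\end{prop}

\begin{proof}
Let $k\in V$. The local unstable manifold of $O_k$ lies in the face $\{k\}\cup N(k)$ and is a graph over the coordinates in $N(k)$.

If $k\to j$, the orbit in $W^u(O_k)$ with support $\{k,j\}$ must end at $O_j$. So $j\in V$ and $\lambda_k(O_j)<0$. Conversely, an orbit from $O_k$ to $O_j$ has support in $\{k\}\cup N(k)$, so $k\to j$. This proves (i).

Let $i,j\in N(k)$ be distinct. We show, as in \cite{PCL}, that they are joined by an arrow. If not, then $O_i$ and $O_j$ are both sinks in the face $\{k,i,j\}$. Their basins split the part of $W^u(O_k)\setminus\{O_k\}$ in this face into two nonempty open sets. This is impossible, since that part is connected.

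If $N(k)$ contained a directed triangle $i\to j\to l\to i$, then each of the four nodes in the face $\{k,i,j,l\}$ would have a positive eigenvalue in this face. An orbit of $W^u(O_k)$ with this support could end at none of them. A tournament without directed triangles is transitive, which proves (ii).
\end{proof}

For the converse we use two facts from \cite[Sections 5.2 and 13.3]{HS}, which apply to the restriction of \eqref{LV} to any face. First, if the open face contains no equilibrium, then it contains no $\alpha$- or $\omega$-limit point. Second, call an equilibrium {\em saturated} if $\lambda_j\le0$ there for all indices $j$ of the face. If all the saturated equilibria are nondegenerate, then their number is odd.

\begin{prop}\label{axialcomplex}
Suppose that (i) and (ii) hold, and let $X$ be the complex of transitive subsets of $V$. Then $\Gamma=\Sigma_X$, and this set is a clean network.
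\end{prop}

\begin{proof}
We first show that no $\tau\in X$ with at least two elements is the support of an equilibrium. Take a minimal counterexample $\tau$, with equilibrium $E$. If $(\rho_{ij})_{i,j\in\tau}$ is singular, then the $\lambda_i$, $i\in\tau$, all vanish along a line through $E$ in the span of the face. This line meets the boundary of the face at a nonzero equilibrium. By minimality it is some $O_k$, which contradicts hyperbolicity. So $E$ is nondegenerate. The face then has exactly two saturated equilibria, $E$ and the node of the last element of $\tau$. This is also impossible.

We next show, by induction on the size of $\tau\in X$, that an orbit in $\Sigma$ with support $\tau$ goes from the node of the first element of $\tau$ to the node of the last. Let $\tau$ have at least two elements. The $\alpha$-limit set $\Omega$ lies in the boundary of the face, so by induction it contains a node. Let $O_k$ be the earliest one. If $\Omega\ne\{O_k\}$, the Butler-McGehee lemma gives a nonconstant orbit in $\Omega$ that ends at $O_k$. It starts at an earlier node of $\Omega$, a contradiction. So $\Omega=\{O_k\}$. Then $\lambda_j(O_k)\ge0$ for all $j\in\tau$, so $k$ is the first element. The argument for the $\omega$-limit set is symmetric.

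By (ii), the simplices of $X$ with first element $k$ are exactly the sets between $\{k\}$ and $\{k\}\cup N(k)$. Every point of $W^u(O_k)$ lies in $\Sigma$ and has such a support. Hence $\Gamma=\Sigma_X$. Each arrow is realized by an orbit, so (i) provides the chains between the nodes.
\end{proof}

It remains to find the homotopy type. Call a finite digraph $D$ {\em admissible} if it has no loops or opposite arrows and the out-neighbors of each vertex form a transitive set. (Such digraphs have been studied in graph theory; see \cite{AAC}.) Let $X(D)$ be its complex of transitive sets. A nonempty set of vertices is {\em closed} if no arrow leaves it. Connectedness refers to the underlying undirected graph.

\begin{lem}\label{circle}
Let $D$ be admissible and connected. Then
\begin{enumerate}[label=(\alph*)]\itemsep1pt
\item for each closed set $A$, the inclusion $X(A)\subset X(D)$ is a homotopy equivalence;
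\item $X(D)$ is contractible or homotopy equivalent to a circle.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) has two consequences. Any two closed sets meet, since otherwise their union would be closed and disconnected. Also, $X(D)$ is contractible if some vertex has no outgoing arrow.

We use induction on the number of vertices. Fix a vertex $w$, and let $I$ and $N$ be its sets of in-neighbors and out-neighbors. Let $D'$ be the digraph induced on $I\cup N$, with the arrows from $N$ to $I$ deleted. The link of $w$ in $X(D)$ is $X(D')$. The out-neighbors of a vertex of $I$ form a transitive set containing $w$. So, apart from $w$, they lie in $I\cup N$ and span no deleted arrow. It follows that $D'$ is admissible.

If $N\ne\emptyset$, let $L_0$ be the component of $D'$ that contains $N$. The last vertex of $N$ has no outgoing arrow in $D'$, so $X(L_0)$ is contractible by induction. The other components $L_1,\dots,L_s$ lie in $I$ and are closed in $D-w$. By induction they lie in distinct components $D_1,\dots,D_s$ of $D-w$, and each inclusion $X(L_i)\subset X(D_i)$ is a homotopy equivalence. Writing $w*{}$ for the cone with apex $w$, we see that
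$$
Q=\{w\}\cup\bigcup_{i=1}^s\big(X(D_i)\cup w*X(L_i)\big)
$$
is contractible. Every component of $D-w$ meets $I\cup N$, so there are three cases.
\begin{itemize}\itemsep1pt
\item $N=\emptyset$. Then $X(D)=Q$.
\item $L_0$ lies in one of $D_1,\dots,D_s$. Then $X(D)$ is the union of the contractible complexes $Q$ and $w*X(L_0)$. Their intersection $\{w\}\sqcup X(L_0)$ has two contractible components. So $X(D)$ is homotopy equivalent to a circle.
\item $L_0$ lies in the one remaining component $D_0$ of $D-w$. Then $X(D)$ is obtained from $X(D_0)$ by coning off the contractible subcomplex $X(L_0)$ and attaching $Q$ at the apex. So $X(D_0)\subset X(D)$ is a homotopy equivalence.
\end{itemize}
This proves (b). For (a), let $A$ be a proper closed set and choose $w\notin A$. If $A$ met some $D_i$ with $i\ge1$, then the closed subsets $A\cap D_i$ and $L_i$ of $D_i$ would meet. This is impossible, since every vertex of $L_i$ points to $w$. So we are in the third case with $A\subset D_0$, and (a) follows by induction.
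\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{axial}]
Let $X$ be as in Proposition~\ref{axialcomplex}. The simplices with first element $k$ contribute $\sum_{T\subset N(k)}(-1)^{\#T}$ to $\chi(X)$. This sum is zero because $N(k)\ne\emptyset$. Thus $\chi(X)=0$, and $X$ is not contractible. By Lemma~\ref{circle} it is homotopy equivalent to a circle.
\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AAC} P.~Aboulker, G.~Aubian and P.~Charbit, Decomposing and colouring some locally semicomplete digraphs, {\em European J. Combin.} 106 (2022), 103591.

\bibitem{AMY} V.~S.~Afraimovich, G.~Moses and T.~Young, Two-dimensional heteroclinic attractor in the generalized Lotka-Volterra system, {\em Nonlinearity} 29 (2016), 1645--1667.

\bibitem{ARV} V.~S.~Afraimovich, M.~I.~Rabinovich and P.~Varona, Heteroclinic contours in neural ensembles and the winnerless competition principle, {\em Internat. J. Bifur. Chaos} 14 (2004), 1195--1208.

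\bibitem{ACL} P.~Ashwin, S.~B.~S.~D.~Castro and A.~Lohse, Almost complete and equable heteroclinic networks, {\em J. Nonlinear Sci.} 30 (2020), 1--22.

\bibitem{AF} P.~Ashwin and M.~Field, Product dynamics for homoclinic attractors, {\em Proc. R. Soc. A} 461 (2005), 155--177.

\bibitem{AP} P.~Ashwin and C.~Postlethwaite, On designing heteroclinic networks from graphs, {\em Physica D} 265 (2013), 26--39.

\bibitem{CL} S.~B.~S.~D.~Castro and A.~Lohse, Arbitrarily large heteroclinic networks in fixed low-dimensional state space, arXiv:2303.17922.

\bibitem{Conley} C.~Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{F15} M.~J.~Field, Heteroclinic networks in homogeneous and heterogeneous identical cell systems, {\em J. Nonlinear Sci.} 25 (2015), 779--813.

\bibitem{F17} M.~J.~Field, Patterns of desynchronization and resynchronization in heteroclinic networks, {\em Nonlinearity} 30 (2017), 516--557.

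\bibitem{Forman} R.~Forman, Combinatorial vector fields and dynamical systems, {\em Math. Z.} 228 (1998), 629--681.

\bibitem{GS} L.~Garrido-da-Silva and P.~Soares, Heteroclinic networks in coupled cell systems, arXiv:2601.03370.

\bibitem{Hirsch} M.~W.~Hirsch, Systems of differential equations which are competitive or cooperative: III. Competing species, {\em Nonlinearity} 1 (1988), 51--71.

\bibitem{Hof} J.~Hofbauer, Heteroclinic cycles in ecological differential equations, {\em Tatra Mt. Math. Publ.} 4 (1994), 105--116.

\bibitem{HS} J.~Hofbauer and K.~Sigmund, {\em Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{KM} M.~Krupa and I.~Melbourne, Asymptotic stability of heteroclinic cycles in systems with symmetry, {\em Ergodic Theory Dynam. Systems} 15 (1995), 121--147.

\bibitem{LY} P.~Le Calvez and J.-C.~Yoccoz, Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe, {\em Ann. of Math.} 146 (1997), 241--293.

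\bibitem{ML} R.~M.~May and W.~J.~Leonard, Nonlinear aspects of competition between three species, {\em SIAM J. Appl. Math.} 29 (1975), 243--253.

\bibitem{PCL} O.~Podvigina, S.~B.~S.~D.~Castro and I.~S.~Labouriau, Asymptotic stability of robust heteroclinic networks, {\em Nonlinearity} 33 (2020), 1757--1788.

\bibitem{RV} M.~Rabinovich, A.~Volkovskii, P.~Lecanda, R.~Huerta, H.~D.~I.~Abarbanel and G.~Laurent, Dynamical encoding by networks of competing neuron groups: winnerless competition, {\em Phys. Rev. Lett.} 87 (2001), 068102.

\bibitem{Smale} S.~Smale, On the differential equations of species in competition, {\em J. Math. Biol.} 3 (1976), 5--7.

\bibitem{SW} H.~L.~Smith and P.~Waltman, {\em The Theory of the Chemostat}, Cambridge University Press, 1995.

\bibitem{Zeeman} M.~L.~Zeeman, Hopf bifurcations in competitive three-dimensional Lotka-Volterra systems, {\em Dynam. Stability Systems} 8 (1993), 189--217.

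\end{thebibliography}

\end{document}
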